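\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
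\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[The K\"ahler-Ricci flow on complete intersections]
{Convergence of the K\"ahler-Ricci flow and destabilizing subvarieties on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Fano complete intersection of dimension $n$ and index greater than $\frac34n+1$, of any codimension and multidegree. It is shown that $X$ carries a K\"ahler-Einstein metric, to which the K\"ahler-Ricci flow converges, whenever $X$ is transversal to all linear subspaces that are invariant under its automorphisms. This applies in particular to every such $X$ whose automorphism group acts irreducibly. The proof bounds the dimension and the linear span of a destabilizing subvariety.
\end{abstract}

\maketitle

\section{Introduction}

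Let $X$ be a Fano manifold of dimension $n$. We consider the K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},
\end{equation}
started at a K\"ahler metric in the anticanonical class. Symmetries of $X$ can be used to prove convergence. Following Nadel \cite{Nad90} and Phong, Sesum and Sturm \cite{PSS07}, a failure of convergence produces an invariant subvariety with strong vanishing properties, and one tries to show that no such subvariety exists. Heier \cite{Hei07} did this for the del Pezzo surface of degree five and for certain symmetric intersections of two quadrics in $\PP^4$. The present paper carries out this strategy for complete intersections of high dimension.

Throughout, $X\subset\PP^{N-1}$ is a smooth complete intersection of dimension $n\geq2$, given by forms $f_1,\ldots,f_c$ of degrees $d_j\geq2$. We assume that $X$ is not a quadric hypersurface and that its {\it index}
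\[
r=N-\sum_jd_j
\]
is positive. Then $-K_X=rH$, where $H$ is the hyperplane class, and $\Aut(X)$ is a finite group of projectivities (\cite{Ben13}).

\begin{theorem}[\cite{CDS15,Tia15,TZ07,PSS07,CS16}]\label{known}
If $X$ is K-stable, then it has a K\"ahler-Einstein metric, and every solution of \eqref{flow} converges to this metric in $C^\infty$, exponentially fast.
\end{theorem}

It is conjectured that every such $X$ is K-stable. Campo, DeVleming and Duarte Guerreiro \cite{CDG26} proved this for the general member of each family. For hypersurfaces the conjecture is known in small index (\cite{Fuj19,AZ22,AZ23}), and also for cubics, for quartics and for $n\leq2d_1$ (see \cite{LX26} and the references there). In higher codimension, the cases listed in \cite{CDG26} in which every smooth member is known to be K-stable are the threefolds, the intersections of two quadrics (\cite{AGP06}), and index one with $n\geq10c$ (\cite{Zhu20}). Explicit examples of large index have been obtained from Galois covers, i.e.\ from equations containing separated pure powers of the variables (\cite{AGP06,CDG26}).

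Our starting point is the following theorem, which has no symmetry hypothesis. We call $X$ {\it transversal} to a linear subspace $\Lambda\subseteq\PP^{N-1}$ if the differentials of $f_1|_\Lambda,\ldots,f_c|_\Lambda$ are linearly independent at every point of $X\cap\Lambda$. The intersection may be empty.

\begin{theorem}\label{structure}
Assume that $r>\frac34n+1$ and that $X$ is not K-stable. Then there is an $\Aut(X)$-invariant irreducible subvariety $Z\subset X$, with linear span $\Lambda$, such that
\begin{enumerate}
\item $\dim Z\leq n/2$,
\item $\dim\Lambda+1\leq\frac{r}{2r-n-1}(\dim Z+1)<\frac32(\dim Z+1)$,
\item $X$ is not transversal to $\Lambda$.
\end{enumerate}
\end{theorem}

Thus it suffices to examine invariant {\it linear} subspaces, and these are determined by representation theory.

\begin{criterion}\label{crit}
Let $r>\frac34n+1$ and let $G\subseteq\Aut(X)$ be a subgroup. If $X$ is transversal to every $G$-invariant linear subspace of $\PP^{N-1}$, then $X$ is K-stable.
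\end{criterion}

\begin{maintheorem}\label{main}
Let $X$ be a smooth complete intersection as above, of index $r>\frac34n+1$. Assume that one of the following holds.
\begin{enumerate}
\item $\Aut(X)$ acts irreducibly, i.e.\ it preserves no nonempty proper linear subspace of $\PP^{N-1}$.
\item $X$ is preserved by a group of diagonal matrices that acts on the coordinates through $N$ distinct characters, and $X$ is transversal to the coordinate subspaces.
\item The $f_j$ are polynomials in $x_1^a,\ldots,x_N^a$ for some $a\geq2$.
\end{enumerate}
Then $X$ is K-stable. It has a K\"ahler-Einstein metric, and the flow \eqref{flow} converges to it in $C^\infty$, exponentially fast.
\end{maintheorem}

Part (1) is an analogue for K-stability of Kempf's theorem that an irreducible stabilizer forces semistability in geometric invariant theory (\cite{Kem78}). The codimension may grow linearly with $n$, and the group need not contain any reflections. For example, every smooth intersection of $c<(N-1)/13$ Heisenberg-invariant quartics is covered (see Section \ref{comments}).

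\begin{remark}
We do not prove the full conjecture. Criterion \ref{crit} needs both the bound on the index and a group of symmetries.
\end{remark}

\begin{remark}
The subvariety $Z$ is the center of an optimal destabilizing valuation, which Zhuang \cite{Zhu21} studied as an algebraic counterpart of Nadel's subvariety. We examine it on a K-semistable degeneration of $X$. The use of slope semistability to control the limit of the hyperplane system appears in H\"oring--Peternell \cite{HP24} and in Liu--Xu \cite{LX26}, who also use first jets. Lemma \ref{division} is a variant of the de Rham--Saito division lemma \cite{Sai76}. What is added here is a pair of opposing estimates for $Z$: the division lemma makes it small in any smooth complete intersection with equations $f_j$, while higher jets make it large in its own linear span.
\end{remark}

\section{Destabilizing subvarieties and their basic properties}\label{basic}

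In Sections \ref{basic}--\ref{small} we assume that $X$ is not K-stable. We put
\[
m=n+1,\qquad e=\sum_j(d_j-1)=m-r>0,
\]
and we write $R=\bigoplus_kR_k$ for the homogeneous coordinate ring of $X$.

\subsection{The degeneration}
The stability threshold of $X$ is $\delta=\inf_vA(v)/S(v)$. Here $v$ runs through the divisorial valuations, $A$ is the log discrepancy and $S$ is the expected order of vanishing with respect to $-K_X$. Our assumption means that $\delta\leq1$ (\cite{LXZ22}). We need the following known results.

\begin{facts}\label{facts}
(a) There is a prime divisor $E$ over $X$ such that $v=\ord_E$ satisfies $A(v)=\delta S(v)$ and has $\Aut(X)$-invariant center. The number $\delta$ is rational.

For $\delta=1$ this is the equivalence of K-polystability with its equivariant version \cite{Zhu21}. For $\delta<1$, the valuations computing $\delta$ have a unique minimal center \cite{Zhu21}, which is therefore invariant. By \cite{LXZ22} these valuations are quasi-monomial with finitely generated graded ring. As in the proof of \cite[Theorem 1.2]{LXZ22}, a small rational perturbation of the weights then gives a divisorial valuation that computes $\delta$ and has the same center.

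(b) Let $\varepsilon=r(1-\delta)$. For a sufficiently divisible $M$ and a general $g\in R_M$, the pair $(X,\Gamma)$ with $\Gamma=\frac{\varepsilon}{M}\divi(g)$ is a K-semistable log Fano pair (\cite[Theorem 1.8]{LXZ22}). If $\delta=1$, then $\Gamma=0$.

(c) If the log discrepancy of a prime divisor over a K-semistable log Fano pair equals its expected order of vanishing, then this divisor induces a special test configuration with K-semistable central fiber (\cite[Theorem 4.1]{BX19}, \cite[Lemma 3.1]{LWX21}).
\end{facts}

\begin{definition}
Fix $v$ as in (a). Its center $Z\subsetneq X$ is called the {\it destabilizing subvariety}. We denote its linear span by $\Lambda$ and its homogeneous coordinate ring by $B=R/I_Z$, and we put
\[
q=\dim Z+1,\qquad p=\dim\Lambda+1=\dim B_1.
\]
\end{definition}

Note that $q<m$. The K-semistability of $(X,\Gamma)$ gives
\[
A(v)-v(\Gamma)\geq\delta S(v)=A(v).
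\]
Hence $v(\Gamma)=0$, and (c) applies to $v$ and $(X,\Gamma)$. Let $\XX\to\mathbb A^1$ be the resulting test configuration, and let $(X_0,\Gamma_0)$ be its central fiber. Let $X_0^\circ$ be the smooth locus of the normal variety $X_0$.

The valuation $v$ defines a filtration $F^jR_k=\{s\in R_k:v(s)\geq j\}$. The associated graded ring $\gr_vR$ has two gradings, by the {\it degree} $k$ and by the {\it weight} $j\geq0$. Its subring of weight zero is $B$.

\begin{lemma}\label{cone}
There is an ample $\QQ$-Cartier Weil divisor $L$ on $X_0$ such that
\[
-K_{X_0}\sim rL,\qquad\gr_vR=\bigoplus_{k\geq0}H^0(X_0,kL).
\]
If $\varepsilon>0$, then $\Gamma_0=\frac{\varepsilon}{M}\divi(\bar g)$ with $0\neq\bar g\in B_M$. The cone $\Spec B$ is normal and has rational singularities. In particular, it is Cohen-Macaulay.
\end{lemma}

\begin{proof}
Choose a linear form $x$ with $v(x)=0$, and let $\LL$ be the closure of $\divi(x)\times\CC^*$ in $\XX$. Since $X_0$ is irreducible and principal, $-K_\XX\sim r\LL$. So $\LL$ is $\QQ$-Cartier and relatively ample. Let $t$ be the coordinate on $\mathbb A^1$. For $s_j\in R_k$, the order of $\sum_js_jt^{-j}/x^k$ along $X_0$ is $\min_j(v(s_j)-j)$. Therefore
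\[
H^0(\XX,k\LL)=\bigoplus_{j\in\ZZ}F^jR_k\,t^{-j}.
\]
The variety $\XX$ is klt, and it is smooth along $X_0^\circ$. The sheaves $\OO_\XX(k\LL)$ are Cohen-Macaulay by \cite[Corollary 5.25]{KM98}. Hence they restrict to $\OO_{X_0}(kL)$, where $L=\LL|_{X_0}$. By Kawamata-Viehweg vanishing, $H^1(\XX,k\LL)=0$ for $k\geq0$. Reducing modulo $t$ gives the description of $\gr_vR$.

If $\varepsilon>0$, then $v(g)=0$. So $g$, viewed as a section of $M\LL$, does not vanish along $X_0$, and its restriction $\bar g$ has weight zero.

Finally, $W=\Spec\gr_vR$ is a finite cover, \'etale in codimension one, of the cone over the klt Fano variety $X_0$ with respect to a Cartier multiple of $L$. So $W$ is klt (\cite[Lemma 3.1]{Kol13}, \cite[Proposition 5.20]{KM98}) and has rational singularities. Since $B$ is the ring of invariants for the weight action of $\CC^*$, Boutot's theorem \cite{Bou87} gives the last assertion.
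\end{proof}

\subsection{Slope inequalities}
For a torsion-free sheaf $\cS$ on $X_0^\circ$ we put
\[
\deg\cS=\frac{c_1(\cS)\cdot L^{n-1}}{L^n}.
\]
Then $\deg L=1$ and $\deg\Gamma_0=\varepsilon$. We define
\begin{equation}\label{lambda}
\lambda=\frac{r-\varepsilon}{m},\qquad\text{so that}\qquad 0<\lambda\leq\frac rm,\qquad e+\varepsilon=(1-\lambda)m.
\end{equation}

The cone $W$ contains as an open subset the $\CC^*$-bundle $W^\circ\to X_0^\circ$ associated with $L$. The cotangent bundle of $W^\circ$ descends to a bundle $\EE$ of rank $m$ on $X_0^\circ$, namely the Atiyah extension
\[
0\to\Omega^1_{X_0^\circ}\to\EE\to\OO\to0
\]
of $L$. Holomorphic $i$-forms on $W^\circ$ that are homogeneous of degree $k$ are the sections of $\bigwedge^i\EE\otimes L^k$. The bundle $\EE\otimes L$ is the bundle $J^1L$ of first jets. Since $c_1(L)$ is proportional to $c_1(X_0)$, the bundle $\EE$ is isomorphic to Tian's canonical extension \cite{Tia92}.

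The {\it canonical extension of the pair} $(X_0,\Gamma_0)$ is a reflexive sheaf $\EE_{\Gamma_0}$ on a finite Galois cover $\pi$ of $X_0$ adapted to $\Gamma_0$. In codimension one it agrees with $\pi^*\EE$ away from $\Gamma_0$. Over a general point of a component $\{\gamma=0\}$ of $\Gamma_0$ with coefficient $b$, it is generated by $\pi^*\EE$ and $\gamma^{-b}\pi^*d\gamma$. The following theorem generalizes \cite{Tia92}.

\begin{theorem}[{\cite[Theorems 5.8 and B.1]{XZG26}}]\label{semistable}
The canonical extension of a K-semistable log Fano pair $(Y,\Delta)$ is slope semistable with respect to $-(K_Y+\Delta)$.
\end{theorem}

We normalize degrees on the cover so that $\pi^*$ preserves them. Then $\EE_{\Gamma_0}$ has degree $\deg(K_{X_0}+\Gamma_0)=\varepsilon-r$, so it is semistable of slope $-\lambda$.

The inclusion $B\subseteq\gr_vR$ gives a dominant morphism $W^\circ\to\Spec B$. The differentials of the elements of $B$ generically span a saturated subsheaf $\GG\subset\EE$ of rank $q$. Everything that follows consists of estimates for the number
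\[
\ell=\deg(\GG\otimes L).
\]

\begin{lemma}\label{slope}
{\rm(1)} We have $\ell+\varepsilon\leq(1-\lambda)q$.

{\rm(2)} Every subsheaf $\cS\subseteq\Sym^j\Omega^1_{X_0^\circ}$ satisfies $\deg\cS\leq-j\lambda\rank\cS$.
\end{lemma}

\begin{proof}
(1) Let $\{\gamma=0\}$ be a component of $\Gamma_0$, with coefficient $b<1$. Near its general point write $\bar g=\gamma^au\tau^M$, where $a\geq1$, $u$ is a unit and $\tau$ is a fiber coordinate on $W^\circ$. Since $\bar g\in B$ and $\GG$ is saturated,
\[
\sigma=\gamma\frac{d\bar g}{\bar g}=a\,d\gamma+\gamma\Big(\frac{du}{u}+M\frac{d\tau}{\tau}\Big)
\]
is a local section of $\GG$. It does not vanish along $\{\gamma=0\}$, and $\gamma^{-b}\pi^*\sigma$ is a section of $\EE_{\Gamma_0}$. Consequently the saturation of $\pi^*\GG$ in $\EE_{\Gamma_0}$ has degree at least $\deg\GG+\deg\Gamma_0=\ell-q+\varepsilon$. By semistability this is at most $-\lambda q$.

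(2) In characteristic zero, the reflexive symmetric power $\Sym^{[j]}\EE_{\Gamma_0}$ is semistable of slope $-j\lambda$. It contains $\pi^*\cS$ in codimension one.
\end{proof}

Since $q<m$, part (1) and \eqref{lambda} give $\ell+\varepsilon<(1-\lambda)m=e+\varepsilon$, that is,
\begin{equation}\label{less}
\ell<e.
\end{equation}

\section{Destabilizing subvarieties of large dimension}\label{large}

We show that \eqref{less} fails when $Z$ has more than half the dimension of a smooth complete intersection with equations $f_j$ containing it.

\begin{lemma}\label{division}
Let $C\subset\CC^s$ be an irreducible normal Cohen-Macaulay cone of dimension $q$. Let $h_1,\ldots,h_c$ be forms of degrees $d_1,\ldots,d_c$ that vanish on $C$ and whose differentials are linearly independent at every point of $C\setminus\{0\}$. If $2q\geq s-c+2$, then the smooth locus of $C$ carries a nonzero regular $q$-form that is homogeneous of degree $q-\sum_j(d_j-1)$.
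\end{lemma}

\begin{proof}
Put $k=s-c-q$, so that $0\leq k\leq q-2$. Let $U=C\setminus\{0\}$, and let $D$ be the vector space with basis $dx_1,\ldots,dx_s$. Let $\omega$ be the canonical sheaf of $C$, whose sections are the regular $q$-forms on the smooth locus. It is a Cohen-Macaulay sheaf, so
\begin{equation}\label{depth}
H^i(U,\omega)=H^{i+1}_{\{0\}}(C,\omega)=0\qquad\text{for }1\leq i\leq k.
\end{equation}

For $I\subseteq\{1,\ldots,s\}$ let $I'$ be its complement. Consider
\[
P=\sum_{|I|=q}\operatorname{sign}(I,I')\,dx_{I'}\otimes(dx_I|_C)\ \in\ \textstyle\bigwedge^{k+c}D\otimes H^0(C,\omega).
\]
Its coefficients $dx_I|_C$ have degree $q$. The expression is invariant under unimodular linear changes of coordinates. At a smooth point of $C$ we may choose coordinates adapted to the tangent space. We then see that $P$ is the product of a generator of the determinant of the conormal space and a nonzero $q$-form. Hence $P\neq0$. Since the $dh_j$ are conormal to $C$ and $\omega$ is torsion-free, we also have $dh_j\wedge P=0$ for all $j$.

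On $U$ the $dh_j$ span a trivial subbundle $F\subseteq D\otimes\OO_U$ of rank $c$. Let $Q$ be the quotient bundle. Extending the $dh_j$ to a local frame shows that
\[
P=dh_1\wedge\ldots\wedge dh_c\wedge P'
\]
for a unique section $P'$ of $\bigwedge^kQ\otimes\omega$ on $U$. The Koszul complex
\[
0\to\Sym^kF\to\ldots\to F\otimes\textstyle\bigwedge^{k-1}D\to\bigwedge^kD\otimes\OO_U\to\bigwedge^kQ\to0
\]
is a resolution of length $k$ by trivial bundles. It is locally split, so it remains exact after tensoring with $\omega$. By \eqref{depth}, $P'$ lifts to an element
\[
P''\in\textstyle\bigwedge^kD\otimes H^0(U,\omega),
\]
and $P=dh_1\wedge\ldots\wedge dh_c\wedge P''$. The coefficients of $dh_j$ have degree $d_j-1$. As $P\neq0$, some coefficient of $P''$ has a nonzero homogeneous component of degree $q-\sum_j(d_j-1)$.
\end{proof}

\begin{proposition}\label{half}
Let $\Pi\subseteq\PP^{N-1}$ be a linear subspace of dimension $s-1$ that contains $Z$. If $X$ is transversal to $\Pi$, then
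\[
2q\leq s-c+1.
\]
In particular, $2q\leq m+1$, i.e.\ $\dim Z\leq n/2$.
\end{proposition}

\begin{proof}
Suppose that $2q\geq s-c+2$. By Lemma \ref{cone} we may apply Lemma \ref{division} to $C=\Spec B$ and $h_j=f_j|_\Pi$. We obtain a nonzero $q$-form $\eta$ of degree $q-e$.

Since $C$ has rational singularities, $\eta$ extends to a regular form on a resolution $\tilde C\to C$. The resolution is proper, so the dominant morphism $W^\circ\to C$ lifts to $\tilde C$ outside a set of codimension two. As $W^\circ$ is smooth, $\eta$ pulls back to a nonzero regular $q$-form on $W^\circ$. This form is a section of $\bigwedge^q\EE\otimes L^{q-e}$, and it lies generically in $\det\GG\otimes L^{q-e}$. Because $\GG$ is saturated, it lies in this subsheaf in codimension one. Hence
\[
0\leq\deg\GG+q-e=\ell-e,
\]
which contradicts \eqref{less}.

For the last statement take $\Pi=\PP^{N-1}$. Transversality is then the smoothness of $X$, and $N-c=m$.
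\end{proof}

\section{Destabilizing subvarieties of small dimension}\label{small}

We now know that $\dim Z\leq n/2$. We show that, for large index, this makes $Z$ large in its own span.

\subsection{The linear span}

\begin{lemma}\label{jets}
We have $\ell\geq0$ and $\ell\geq(2\lambda-1)(p-q)$.
\end{lemma}

\begin{proof}
View $B_1$ as a space of sections of $L$ on $X_0^\circ$. For $j\geq2$ let
\[
\KK_j=\ker\big(B_1\otimes\OO\to J^{j-1}L\big).
\]
Its fiber at a general point consists of the sections vanishing there to order at least $j$. These sheaves decrease with $j$, they are zero for large $j$, and there are injections
\[
\KK_j/\KK_{j+1}\hookrightarrow\Sym^j\Omega^1_{X_0^\circ}\otimes L.
\]
The ring $B$ is generated by $B_1$. So the image of $B_1\otimes\OO$ in $J^1L=\EE\otimes L$ has rank $q$, and its saturation is $\GG\otimes L$. It follows that
\[
\rank\KK_2=p-q,\qquad\ell\geq-\deg\KK_2.
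\]
As a subsheaf of a trivial bundle, $\KK_2$ has degree at most zero. This proves the first inequality. By Lemma \ref{slope}(2),
\[
\deg\KK_2\leq\sum_{j\geq2}(1-j\lambda)\rank(\KK_j/\KK_{j+1})\leq(1-2\lambda)(p-q),
\]
which proves the second.
\end{proof}

\begin{proposition}\label{span}
If $r>\frac34n+1$, then
\[
p\leq\frac{r}{2r-m}\,q<\frac32\,q.
\]
\end{proposition}

\begin{proof}
The hypothesis reads $4r>3m+1$. Together with $2q\leq m+1$ it gives
\begin{equation}\label{positive}
2r-m-q>0.
\end{equation}
Since $\varepsilon=r-\lambda m$, Lemma \ref{slope}(1) can be written as
\begin{equation}\label{upper}
\ell\leq\lambda(m-q)-(r-q).
\end{equation}
From $\ell\geq0$ and \eqref{positive} we first obtain
\[
\lambda\geq\frac{r-q}{m-q}>\frac12.
\]
Next we insert the second inequality of Lemma \ref{jets} into \eqref{upper}. This gives $(2\lambda-1)p\leq\lambda(m+q)-r$, or equivalently
\[
p\leq\frac{m+q}{2}-\frac{2r-m-q}{2(2\lambda-1)}.
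\]
By \eqref{positive}, the right-hand side increases with $\lambda$ for $\lambda>\frac12$. We have $\lambda\leq r/m$, and the value at $\lambda=r/m$ is $qr/(2r-m)$. Finally, $r/(2r-m)<\frac32$ because $4r>3m$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $Z$ be the destabilizing subvariety. It is invariant by Facts \ref{facts}(a). Statements (1) and (2) are Propositions \ref{half} and \ref{span}.

Suppose that $X$ is transversal to $\Lambda$. Then $X\cap\Lambda$ has codimension $c$ in $\Lambda$ and contains $Z$. So $1\leq c\leq p-q<q/2$, and in particular $q>0$ and $p<2q$. On the other hand, Proposition \ref{half} with $\Pi=\Lambda$ gives $2q\leq p-c+1\leq p$. This contradiction proves (3).
\end{proof}

The span of an invariant subvariety is an invariant linear subspace, so Criterion \ref{crit} follows from Theorem \ref{structure}(3).

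\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known} it suffices to check the hypothesis of Criterion \ref{crit}.

In case (1), the only nonempty invariant subspace is $\PP^{N-1}$, and $X$ is smooth.

In case (2), a subspace that is invariant under a diagonal group with distinct characters is a coordinate subspace.

In case (3), $X$ is preserved by the group of diagonal matrices whose entries are $a$-th roots of unity, and this group acts through distinct characters. Since $a\geq2$, the derivative $\partial f_j/\partial x_i$ vanishes on $\{x_i=0\}$. So at a point of $X$ lying in a coordinate subspace, deleting the columns of the vanishing coordinates does not change the rank of the Jacobian matrix. This rank is $c$, and we are in case (2).
\end{proof}

\section{Examples and comments on the remaining cases}\label{comments}

\subsection{Heisenberg-invariant quartics}
Let $N=2^k$ and index the coordinates by $a\in(\ZZ/2)^k$. The Heisenberg group is generated by the translations $x_a\mapsto x_{a+b}$ and by the maps $x_a\mapsto\chi(a)x_a$, where $\chi$ is a character. It acts irreducibly. The quadrics
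\[
\sum_a\chi(a)x_ax_{a+b}\qquad(\chi(b)=1)
\]
span the space of all quadrics, and each is invariant up to sign. Their squares are invariant quartics with no common zero. By Bertini's theorem, $c$ general invariant quartics therefore define a smooth complete intersection.

The bound on the index reads $N>13c+1$. In this range, Theorem \ref{main}(1) applies to {\it every} smooth complete intersection of $c$ invariant quartics. The invariant quartics form a space of dimension $(N+1)(N+2)/6$, so these manifolds come in large families.

\subsection{Power sums}
For $3\leq k\leq M-3$, consider the variety
\[
\sum_{i=1}^Mx_i=\sum_{i=1}^Mx_i^2=\ldots=\sum_{i=1}^Mx_i^k=0
\]
as a complete intersection in $\PP^{M-2}$. By the Vandermonde determinant, each of its points has more than $k$ distinct nonzero coordinates, and hence it is smooth. The symmetric group $S_M$ acts irreducibly. Here $n=M-k-1$ and $r=M-k(k+1)/2$, so Theorem \ref{main}(1) applies for $M>2k^2-k+1$.

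\subsection{Small abelian groups}
Let $N$ be arbitrary, and let $3^k$ be the least power of $3$ with $3^k\geq N$. Let $(\ZZ/3)^k$ act on the coordinates through distinct characters. The invariant cubics include all $x_i^3$. So the intersection of $c$ general invariant cubics is smooth and transversal to the coordinate subspaces. For $N>9c+1$, Theorem \ref{main}(2) shows that this explicit open condition implies the existence of a K\"ahler-Einstein metric. The group used has order less than $3N$.

\subsection{Smaller index}
Proposition \ref{half} holds for every index. The bound $r>\frac34n+1$ is used only in Proposition \ref{span}, mainly to secure $\lambda>\frac12$. For $\lambda\leq\frac12$, Lemma \ref{jets} gives no information on the span of $Z$, and we make no statement about the existence of K\"ahler-Einstein metrics in smaller index.

\subsection{Trivial automorphism group}
Theorem \ref{structure} does not require symmetries. However, the linear subspaces contained in $X$ have all three of the properties listed there. When $\Aut(X)$ is trivial, our argument does not exclude them as destabilizing subvarieties.

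\end{document}
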